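\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lcrit}[1]{\lambda_{\mathrm{crit},#1}}
\newcommand{\hcrit}{h_{\mathrm{crit}}}
\newcommand{\hmc}{h_{\mathrm{mc}}}
\newcommand{\lhat}{\hat{\lambda}}
\newcommand{\hhat}{\hat{h}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Sharp constants for the critical height]{Sharp constants for the critical height, and the height of a generic post-critically finite polynomial}
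\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingram showed that the critical height of a polynomial of degree $d$ is commensurate with the height of its monic centred form. We determine the four constants in this comparison. The best slopes are $1/d$ and $2-3/d$, and for these slopes the best additive constants are asymptotic to $(\pi^2/9-\zeta(3)/3)d$ and $2\log d$. Consequently, post-critically finite polynomials of degree $d$ have height $O(d^2)$. We then prove that, outside a proper Zariski closed subset of moduli space, their height has exact order $d(\log d)^2$. This rests on a formula for the resultant of the critical values in terms of the additive coalescent.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is \emph{post-critically finite} if each of its critical points has a finite forward orbit. This is a strong arithmetic restriction. For $z^2+c$ it forces $c$ to be an algebraic integer with all conjugates in the Mandelbrot set, so that $h(c)\leq\log 2$. Ingram \cite{ingram} proved that the height is bounded in every degree. Our subject is the way in which this bound, and the inequality behind it, depend on the degree.

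Let $\Pd$ be the space of affine conjugacy classes of polynomials of degree $d\geq 2$. A class in $\Pd(\Qbar)$ has a monic centred representative $f(z)=z^d+a_{d-2}z^{d-2}+\cdots+a_0$. Its \emph{monic centred height} and its \emph{critical height}, the latter introduced by Silverman, are
\[\hmc(f)=h(a_{d-2},\dots,a_0)\qquad\text{and}\qquad \hcrit(f)=\sum_{f'(c)=0}\hhat_f(c).\]
Here $h$ is the absolute logarithmic height on affine space, $\hhat_f$ is the canonical height, and critical points are counted with multiplicity. The post-critically finite classes are those with $\hcrit(f)=0$. The main theorem of \cite{ingram} states that
\begin{equation}\label{eq:ingram}
\frac{1}{2d-1}\hmc(f)-O_d(1)\leq \hcrit(f)\leq 4\hmc(f)+O_d(1),
\end{equation}
the constant on the left coming from the effective Nullstellensatz.

Benedetto, Ingram, Jones and Levy \cite{bijl} extended the height bound to non-Latt\`es rational maps. Ingram \cite{moduli} then extended the comparison of heights, and Gauthier, Okuyama and Vigny \cite{gov} gave a quantified version of it. For polynomials, the estimates of Favre and Gauthier \cite{fg} already allow the slope $1/d$ on the left of \eqref{eq:ingram}, with an unspecified additive constant. That constant is governed by the primes $p\leq d$. At such primes, the size of polynomials with bounded critical orbits was found by Epstein \cite{epstein} when $d$ is a power of $p$, and by Anderson \cite{anderson} when $p\geq d/2$.

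Our first result is the sharp form of \eqref{eq:ingram}. Implied constants without a subscript are absolute throughout.

\begin{theorem}\label{th:main}
For each $d\geq 2$ there are constants $C_1(d)$ and $C_2(d)$ such that
\[\frac1d\hmc(f)-C_1(d)\leq\hcrit(f)\leq\left(2-\frac3d\right)\hmc(f)+C_2(d)\]
for all $f\in\Pd(\Qbar)$, and neither slope can be improved. The least admissible constants satisfy
\[C_1(d)=\frac1{d^2}\sum_{p\leq d}p^2\left\lfloor\frac dp\right\rfloor^2\log p+O(\sqrt d)\]
and
\[2\log d-O(1)\leq C_2(d)\leq\log(2d^2+30d).\]
In particular $C_1(d)\sim\kappa d$, where $\kappa=\pi^2/9-\zeta(3)/3=0.6959\ldots$.
\end{theorem}

\begin{corollary}\label{cor:all}
Every post-critically finite polynomial of degree $d$ satisfies $\hmc(f)\leq(\kappa+o(1))d^2$ as $d\to\infty$.
\end{corollary}

Since $C_1(d)$ is optimal, no inequality of the shape in Theorem~\ref{th:main} can improve on Corollary~\ref{cor:all}. Nevertheless, most post-critically finite polynomials have much smaller height, and we can find its order of magnitude.

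\begin{theorem}\label{th:generic}
\textup{(a)} Fix integers $n_i>k_i\geq0$ for $1\leq i\leq d-1$. Consider the monic centred polynomials of degree $d$, with marked critical points $c_1,\dots,c_{d-1}$, which satisfy $f^{n_i}(c_i)=f^{k_i}(c_i)$ for all $i$. If they are counted with intersection multiplicity, then the mean of $\hmc(f)$ is at most
\[\tfrac34d(\log d)^2+O(d\log d).\]

\textup{(b)} There is a real number $\eta_d$ with the following property. For every $\epsilon>0$ there are a dense Zariski open set $U\subseteq\Pd$ and a constant $K=K(d,\epsilon)$ such that
\[|\hmc(f)-\eta_d|\leq K\hcrit(f)+\epsilon\qquad\text{for all }f\in U(\Qbar).\]
For all large $d$,
\[d(\log d)^2\ll\eta_d\leq\tfrac34d(\log d)^2+O(d\log d).\]
\end{theorem}

Thus the post-critically finite polynomials in $U$ all have height within $\epsilon$ of $\eta_d$. They are Zariski dense (see \cite{fg}), so the supremum of $\hmc$ over post-critically finite polynomials of degree $d$ lies between a constant multiple of $d(\log d)^2$ and $(\kappa+o(1))d^2$. We have not been able to decide whether the bound $O(d(\log d)^2)$ holds with no exceptional set.

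The slopes in Theorem~\ref{th:main} are accounted for by simple examples. It is shown in \cite{ingram} that $z^d-\frac{dc}{d-1}z^{d-1}$ has $\hcrit=h(c)+O_d(1)$ and $\hmc\geq dh(c)-O_d(1)$, so $1/d$ is best possible. For $d=2$ the two slopes coincide. For $d\geq3$, take
\[f(z)=z^d+N(z^{d-2}-1)\]
with $N$ a large integer, so that $\hmc(f)=\log N$. The complex filled Julia set has radius $O(N^{1/2})$. Of the critical values, $d-3$ equal $-N$ and two have size comparable to $N^{d/2}$. Hence $\hcrit(f)\geq(2-3/d)\log N-O_d(1)$. The additive constants need more elaborate examples, which are given in Section~\ref{sec:examples}. For $C_1(d)$ we construct Zolotarev polynomials that are nearly extremal at almost all primes $p\leq d$ at once.

\section{Preliminaries and lemmas}

Fix $d\geq2$ and an embedding $\Qbar\subseteq\CC_v$ for each place $v$ of $\QQ$. For a polynomial over $\CC_v$ in any number of variables, $\|\cdot\|=\|\cdot\|_v$ denotes the largest absolute value of a coefficient. At finite places this norm is multiplicative, by Gauss's lemma. The letter $f$ will denote a monic centred polynomial of degree $d$. If its roots are $x_1,\dots,x_d$, we put $R=R_v(f)=\max\{1,|x_1|,\dots,|x_d|\}$ and
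\begin{gather*}
\lhat_{f,v}(z)=\lim_{N\to\infty}d^{-N}\log^+|f^N(z)|,\qquad
\lcrit{v}(f)=\sum_{f'(c)=0}\lhat_{f,v}(c),\\
\delta_v(f)=\frac1d\log\|f\|_v-\lcrit{v}(f).
\end{gather*}
By \emph{summing over places} we mean averaging over Galois conjugates and then summing over $v$. This turns $\log\|f\|_v$ into $\hmc(f)$ and $\lcrit{v}(f)$ into $\hcrit(f)$. We begin with some standard facts.

\begin{lemma}\label{lem:basic}
If $v$ is finite, then $\|f\|=\prod_j\max\{1,|x_j|\}$, so that $R\leq\|f\|\leq R^d$. Also $\lhat_{f,v}(z)\leq\log\max\{|z|,R\}$, with equality if $|z|>R$.

If $v=\infty$, then $\lhat_{f,v}$ is the logarithmic potential of a probability measure on the filled Julia set. This set lies in the disk $|z|\leq3\|f\|$, and $\delta_\infty(f)\leq\log3$.
\end{lemma}

\begin{proof}
The first part follows from the ultrametric inequality. The description of $\lhat_{f,\infty}$ is classical, and $|z|\geq3\|f\|$ implies $|f(z)|\geq2|z|$. Let $G=\max_c\lhat_{f,\infty}(c)$. The inverse B\"ottcher map is univalent on $|w|>e^G$, and has the form $w+O(1/w)$ because $f$ is centred. By Koebe's theorem the values which it omits lie in $|z|\leq2e^G$. These include the roots of $f(z)-z$, so $\|f\|\leq(1+2e^G)^d\leq(3e^G)^d$.
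\end{proof}

The upper bound on $\hcrit$ comes from an estimate for discriminants which goes back to Remak \cite{remak}.

\begin{lemma}\label{lem:upper}
We have
\[\lcrit{v}(f)\leq\left(2-\frac3d\right)\log\|f\|_v+
\begin{cases}\log(2d+30)&\text{if }v=\infty,\\ -\log|d|_v&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Let $F$ be monic and centred of degree $d$. Order its roots $\xi_j$ so that the numbers $r_j=\max\{1,|\xi_j|\}$ are non-increasing, and put $M(F)=\prod r_j$. Then
\[\prod_jr_j^{2(d-j)}\leq\frac{r_1}{r_2}M(F)^{2d-3}.\]
We apply this to $F=f-w$, for which $|\disc F|=|d|^d\prod_c|f(c)-w|$.

If $v$ is finite, then $\sum\xi_j=0$ gives $r_1=r_2$, and so $|\disc F|\leq\|F\|^{2d-3}$. Choose $w$ with $|w|=\|f\|$ and $|f(c)-w|=\max\{|f(c)|,|w|\}$ for every critical point $c$. Then $\|F\|\leq\|f\|$, and $d\lhat_{f,v}(c)\leq\log|f(c)-w|$ by Lemma~\ref{lem:basic}. The claim follows.

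If $v=\infty$, then $r_1\leq(d-1)r_2$. With $y_j=\xi_j/r_j$ and $s_j=r_{j+1}/r_j$ we have
\[\prod_{i<j}\frac{\xi_i-\xi_j}{r_i}=\prod_{i<j}(y_i-s_i\cdots s_{j-1}y_j).\]
On the closed unit polydisk, the polynomial on the right attains its largest modulus where all $|y_j|=|s_j|=1$. There it has the modulus of a Vandermonde determinant with unimodular entries, which is at most $d^{d/2}$ by Hadamard's inequality. Hence $\prod_c|f(c)-w|\leq(d-1)M(f-w)^{2d-3}$. By Jensen's formula, some $w$ with $|w|=3\|f\|$ satisfies $\prod_c|f(c)-w|\geq\prod_c\max\{|f(c)|,|w|\}$. Lemma~\ref{lem:basic} gives $d\lhat_{f,\infty}(c)\leq\log(2\max\{|f(c)|,|w|\})$, and Landau's inequality gives $M(f-w)\leq\sqrt{d+15}\,\|f\|$. Therefore
\[\lcrit{\infty}(f)\leq\log2+\frac{\log(d-1)}d+\left(2-\frac3d\right)\log\left(\sqrt{d+15}\,\|f\|\right),\]
which suffices.
\end{proof}

For a prime $p$, write $d_p=p\lfloor d/p\rfloor$. As in \cite{anderson,bijl}, the next proof compares the numbers of roots and critical points in a disk. The function $u$ which appears in it is a form of the different function of \cite{ctt}.

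\begin{lemma}\label{lem:lower}
For every prime $p$,
\[\delta_p(f)\leq\frac d{d-1}\lfloor\log_pd\rfloor\log p.\]
If $\sqrt d<p<d$ and $p\nmid d$, then
\[\delta_p(f)\leq\frac{d_p^2}{d(d-1)}\log p.\]
\end{lemma}

\begin{proof}
In this proof all logarithms, including those in $\lcrit{p}$ and $\delta_p$, are to base $p$. We may assume that $\rho=\log R>0$. Let $D=\max|x_i-x_j|$. Since $dx_i=\sum_j(x_i-x_j)$, we have $|d|R\leq D\leq R$. In particular $f$ has two distinct roots, and hence a non-zero critical value. Let $t\geq0$ be least such that $\max_c|f(c)|\geq D^dp^{-t}$, and put
\[\rho_0=\frac{t+d\ord_pd}{d-1}.\]
Some critical value has $\log|f(c)|\geq d\rho-(d-1)\rho_0$, and this exceeds $\rho$ if $\rho>\rho_0$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:escape}
\lcrit{p}(f)\geq\max\{0,\rho-\rho_0\},\qquad\text{and so}\qquad\delta_p(f)\leq\rho_0.
\end{equation}
Both claims follow if $t=0$, so suppose that $t>0$.

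For $0\leq s\leq t$, the set $\{|f|\leq D^dp^{-s}\}$ contains all the critical points. It is a disjoint union of closed disks centred at roots of $f$, which we call the disks of \emph{level} $s$. If such a disk $B$ has radius $r$ and contains $m$ roots and $k$ critical points, put
\[e=k+1-m,\qquad u=\log\frac{\sup_B|f|}{r\sup_B|f'|}.\]
In the Taylor expansion of $f$ about a root in $B$, the term of degree $m$ has maximal size on $B$. It follows that $0\leq u\leq\ord_pm$. As $s$ increases and $B$ shrinks towards a fixed root, the Newton polygons of $f$ and $f'$ show that $\log r$ and $u$ are continuous piecewise linear functions of $s$, with slopes $-1/m$ and $e/m$.

There is one disk of level $0$. It has $e=0$ and $u=\ord_pd$, and it splits as soon as $s>0$. The numbers $m$ and $e$ change only when a disk splits. If it splits into $q\geq2$ branches, then
\begin{equation}\label{eq:split}
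\sum m_i=m\qquad\text{and}\qquad\sum e_i=e+q-1,
\end{equation}
so some branch has $e_i/m_i\geq(e+1)/m$. We can therefore continue from any disk to level $t$ without letting the slope of $u$ decrease. Starting from level $0$, we obtain $\ord_pd+t/d\leq\lfloor\log d\rfloor$. With \eqref{eq:escape}, this proves the first claim.

Now let $\sqrt d<p<d$ and $p\nmid d$. Then $D=R$ and $\rho_0=t/(d-1)$. We have $u\leq1$ on every disk, and $u=0$ at level $0$. Suppose that a disk with $u=u_0$ splits at level $s<t$. A branch with $e\geq1$ has $u>0$, and on continuing it to level $t$ we see that it satisfies
\begin{equation}\label{eq:branch}
p\mid m\qquad\text{and}\qquad(t-s)e\leq(1-u_0)m.
\end{equation}

If $t\leq d_p/2$, the second claim follows from \eqref{eq:escape}, since $d_p\geq d/2$. Suppose that $t>d_p/2$. By \eqref{eq:branch}, the branches of the first splitting which have $e\geq1$ satisfy $t\sum e\leq\sum m\leq d_p$, so that $\sum e\leq1$. By \eqref{eq:split}, there are then exactly two branches in all: $B_1$, with $e=1$ and $a$ roots, and $B_0$, with $e=0$ and $b=d-a$ roots. Moreover $p\mid a$ and $t\leq a\leq d_p$.

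If $B_1$ first splits at a level $s<t$, then $u_0=s/a$ and some branch has $e/m\geq2/a$, so \eqref{eq:branch} gives $s\geq2t-a$. If $B_0$ first splits at a level $s<t$, then some branch has $e\geq1$. This branch has $p\mid m$, hence $m\leq d_p-a$, and \eqref{eq:branch} gives $s\geq t+a-d_p$. Both lower bounds are at most $t$. So whether or not these splittings occur, the roots in each of $B_0$ and $B_1$ form a set of diameter at most $Rp^{-\gamma}$, where
\[\gamma=\min\left\{\frac{2t-a}a,\ \frac{t+a-d_p}b\right\}\leq1.\]
Take roots $x\in B_1$ and $y\in B_0$. As $f$ is centred, $|ax+by|\leq Rp^{-\gamma}$. But $|ax|\leq R/p$ and $|b|=1$, so $|y|\leq Rp^{-\gamma}$. Consequently
\[\frac1d\log\|f\|\leq\frac1d\left(a\rho+b\max\{0,\rho-\gamma\}\right).\]
The right side increases with $\rho$, with slope at most $1$. Hence \eqref{eq:escape} gives $\delta_p(f)\leq\max\{a\rho_0/d,\ \rho_0-b\gamma/d\}$. In other words, $d(d-1)\delta_p(f)$ is at most the largest of
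\[at,\qquad dt-(d-1)b\,\frac{2t-a}a,\qquad t+(d-1)(d_p-a).\]
The first of these is at most $a^2$. The second is affine in $t\in[a/2,a]$, with end values $da/2$ and $a^2-b(b-1)$. The third is at most $d_p+(d-2)(d_p-a)\leq d\,d_p/2$. All are at most $d_p^2$.
\end{proof}

The remaining lemmas are needed for Theorem~\ref{th:generic}. They use the Macaulay resultant of $N$ forms in $N$ variables, for which see \cite{jouanolou}; its role here is similar to the one it has in \cite{dr}. We recall Poisson's formula. If the leading forms of polynomials $F_1,\dots,F_N$ in $N$ variables have resultant $\mathcal R\neq0$, then the $F_i$ have $\Delta=\prod\deg F_i$ common zeros $\xi$, counted with multiplicity. Furthermore, for any polynomial $Q$, the quantity $\mathcal R^{\deg Q}\prod_\xi Q(\xi)$ is a universal polynomial over $\ZZ$ in the coefficients of $Q$ and the $F_i$.

Let $\mm=(m_1,\dots,m_n)$ be a tuple of positive integers with sum $d$. In the variables $x_1,\dots,x_n,c_1,\dots,c_{n-1}$, put
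\[f(z)=\prod_j(z-x_j)^{m_j},\qquad L=\sum_jm_jx_j,\qquad V_i=f(c_i),\]
\[E(z)=\sum_jm_j\prod_{l\neq j}(z-x_l)-d\prod_i(z-c_i)=\sum_{k=1}^{n-1}E_kz^{n-1-k}.\]
The equations $L=E_1=\cdots=E_{n-1}=0$ say that $f$ is centred and that the $c_i$ are its critical points, other than those forced by the $m_j$. The $2n-1$ forms $L$, $E_k$, $V_i$ have degrees $1$, $k$, $d$, and the product of these degrees is $\Delta_n=(n-1)!\,d^{n-1}$. Set
\[r(\mm)=\frac1{\Delta_n}\log|\Res(L,E_1,\dots,E_{n-1},V_1,\dots,V_{n-1})|_\infty.\]

Let $\mm^{jl}$ be obtained from $\mm$ by replacing $m_j$ and $m_l$ with their sum. The \emph{additive coalescent} is the Markov chain which chooses $j$ with probability $m_j/d$, chooses $l\neq j$ uniformly, and moves to $\mm^{jl}$. We start it at $\mathbf 1=(1,\dots,1)$, and write $\mm^{(n)}$ for its state when there are $n$ parts.

\begin{lemma}\label{lem:resultant}
The resultants above are non-zero, and
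\[r(\mathbf 1)=\log d+\sum_{n=2}^d\frac1{n-1}\,\EE\sum_j\frac{m_j^{(n)}}d\log m_j^{(n)}\leq\frac34(\log d)^2+O(\log d).\]
\end{lemma}

\begin{proof}
The resultant is multiplicative in each form $F_i$, and is homogeneous of degree $\Delta/\deg F_i$ in its coefficients. It is unchanged when multiples of the other forms are added to $F_i$. Up to sign, a form which is the difference of two variables may be deleted if these variables are identified.

Let $n\geq2$. Factor $V_{n-1}=\prod_j(c_{n-1}-x_j)^{m_j}$, and for the $j$th factor put $c_{n-1}=x_j$. We may then replace $E_{n-1}$ by
\[E(x_j)=m_j\prod_{l\neq j}(x_j-x_l).\]
Remove the constant $m_j$, and for the $l$th factor put $x_l=x_j$. Now $E(z)$ becomes $z-x_j$ times the corresponding polynomial for $\mm^{jl}$. A unipotent change of $E_1,\dots,E_{n-2}$ leaves exactly the system for $\mm^{jl}$. Thus
\[r(\mm)=\frac1{n-1}\sum_j\frac{m_j}d\left(\log m_j+\sum_{l\neq j}r(\mm^{jl})\right).\]
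For $n=1$ the only form is $dx_1$, and $r=\log d$. This proves the non-vanishing and the formula.

A step from $n$ parts increases $\sum m_j^2$ by at most $\frac2{n-1}\sum m_j^2$ in expectation. By induction,
\[\EE\sum_j\frac{(m_j^{(n)})^2}d\leq\frac{d(d+1)}{n(n+1)}\leq\frac{d^2}{n^2}.\]
By concavity, the $n$th expectation in the lemma is at most $2\log(d/n)$, and it is also at most $\log d$. Up to $O(\log d)$, the terms with $n\leq\sqrt d$ therefore contribute at most $\frac12(\log d)^2$, and the others at most $\frac14(\log d)^2$.
\end{proof}

Let $Z_\mm(\ww)$ be the zero-cycle of degree $\Delta_n$ defined by $L=E_k=0$ and $V_i=w_i$ for all $k$ and $i$. For a prime $p$, let $\Lambda_p(\mm)\geq0$ be the maximum, over $\ww$ in the closed unit polydisk of $\CC_p^{n-1}$, of the mean of $\log\|f\|_p$ on $Z_\mm(\ww)$. The product of the polynomials $f(z)$ over this cycle lies in $\QQ[\ww,z]$. By Gauss's lemma the maximum exists, and it is attained whenever the reduction of $\ww$ avoids a certain hypersurface. The operations in the last proof also apply to intersection multiplicities, and show that
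\[Z_\mm(\ww',0)=\sum_j\sum_{l\neq j}m_jZ_{\mm^{jl}}(\ww').\]
Taking $\ww'$ with general reduction, we find that
\begin{equation}\label{eq:super}
\Lambda_p(\mm)\geq\frac1{n-1}\sum_j\sum_{l\neq j}\frac{m_j}d\Lambda_p(\mm^{jl}).
\end{equation}
So $\Lambda_p$ is a supermartingale along the coalescent. We will stop the coalescent when it creates a very large part divisible by $p$.

\begin{lemma}\label{lem:star}
Let $\mm=(a,m_1,\dots,m_n)$ and $b=d-a$. Suppose that $p\mid a$, that $b<p$, and that $m_1,\dots,m_n$ are not all equal. Then
\[\Lambda_p(\mm)\geq\frac a{2n}\left(\frac ad\right)^n\ord_p(a)\log p.\]
\end{lemma}

\begin{proof}
We first consider, over $\overline{\FF}_p$, the identity
\begin{equation}\label{eq:outer}
\sum_{j=1}^nm_j\prod_{l\neq j}(z-y_l)=bz^{n-1},
\end{equation}
familiar from the theory of trees of diameter four \cite{zapponi}. It amounts to homogeneous equations of degrees $1,\dots,n-1$ in $y\in\PP^{n-1}$. Divide it by $\prod(z-y_l)$. The left side then has a simple pole at every $y_j$, because $b<p$, while the right side has no pole at $0$. Hence the $y_j$ are non-zero and distinct. Near such a point, \eqref{eq:outer} defines the same scheme as the equations $\sum_jm_jy_j^{-k}=0$ for $1\leq k\leq n-1$, whose Jacobian has full rank. So \eqref{eq:outer} has $(n-1)!$ solutions, all simple.

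At least half of these have $\sum m_jy_j\neq0$. Indeed, the linear equation in \eqref{eq:outer} is $\sum(b-m_j)y_j=0$, which is independent of $\sum m_jy_j=0$ by our hypotheses. If $n=2$ the two have no common solution. Otherwise they define a $\PP^{n-3}$, in which forms of degrees $2,\dots,n-1$ cut out a finite set. By B\'ezout's theorem, applied to general triangular combinations of the forms, the size of this set is at most the product of the $n-3$ largest degrees, which is $(n-1)!/2$.

Now consider $Z_\mm(1,\dots,1)$ over $\CC_p$. Its equations, apart from $L=0$, are invariant under translation. We may therefore drop $L=0$ and instead place the root of multiplicity $a$ at the origin, obtaining
\begin{gather*}
a\prod_{j=1}^n(z-x_j)+z\sum_{j=1}^nm_j\prod_{l\neq j}(z-x_l)=d\prod_{i=1}^n(z-c_i),\\
c_i^a\prod_{j=1}^n(c_i-x_j)^{m_j}=1\qquad(1\leq i\leq n).
\end{gather*}
The centred polynomial $f$ then has a root of multiplicity $a$ at $-\frac1d\sum m_jx_j$. Choose $\alpha$ and $\sigma$ with $\alpha^n=a$ and $\sigma^d\alpha^a=1$, and substitute $x_j=\sigma y_j$ and $c_i=\sigma\alpha\gamma_i$. After scaling, we have $2n$ equations with integral coefficients in $2n$ unknowns. They reduce to \eqref{eq:outer} together with
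\[\prod_jy_j=d\prod_i\gamma_i,\qquad\gamma_i^a\prod_j(-y_j)^{m_j}=1\quad(1\leq i\leq n).\]
On the line $y=sy^0$ through a solution $y^0$ of \eqref{eq:outer}, the last equations define a fibre of the isogeny of tori
\[(s,\gamma_1,\dots,\gamma_n)\mapsto(s^{-n}\gamma_1\cdots\gamma_n,\ s^b\gamma_1^a,\dots,s^b\gamma_n^a),\]
which has degree $nda^{n-1}$. An isolated solution of the reduced system lifts to characteristic $0$ with its full multiplicity, since the completed local ring is a complete intersection which is finite, hence flat, over the base.

We obtain at least $\frac12n!\,da^{n-1}$ points, of the $n!\,d^n$ in the cycle, at which $|\sum m_jx_j|=|\sigma|$. As $p\nmid d$, each of them has
\[\log\|f\|\geq a\log|\sigma|=\frac{a^2}{nd}\ord_p(a)\log p.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:sum}
For all large $d$ we have $\sum_{p\leq d}\Lambda_p(\mathbf 1)\gg d(\log d)^2$.
\end{lemma}

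\begin{proof}
Pitman \cite{pitman} showed that the parts of $\mm^{(k)}$ are distributed as the sizes of the trees in a uniformly random forest of $k$ rooted trees on $d$ labelled vertices. There are $\binom{d-1}{k-1}d^{d-k}$ such forests. Let $d^{1/4}\leq b\leq d^{1/3}$ and $a=d-b$. The probability that $\mm^{(n+1)}$ has a part equal to $a$ is
\[\pi_n=\frac{\binom dba^{a-1}\binom{b-1}{n-1}b^{b-n}}{\binom{d-1}nd^{d-1-n}}
=\frac{dn}{ab}\binom{d-1-n}{b-n}\left(\frac ad\right)^{a-1}\left(\frac bd\right)^{b-n}.\]
For $1\leq n\leq\sqrt b$ this gives $\pi_{n+1}\leq4\pi_n$ and, by Stirling's formula,
\[\pi_n\geq\frac nb\left(\frac ad\right)^be^{-b}\frac{b^{b-n}}{(b-n)!}\gg nb^{-3/2}.\]
A part equal to $a$ survives a step with probability at most $b/d$. So with probability at least $\pi_n/2$, such a part is created in the step leading to $\mm^{(n+1)}$. These events are disjoint, because $a>d/2$. If $n\nmid b$, the other $n$ parts cannot all be equal, and $b$ has only $o(\sqrt b)$ divisors. Let $p>b$ be a prime dividing $a$. By \eqref{eq:super}, optional stopping, and Lemma~\ref{lem:star},
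\[\Lambda_p(\mathbf 1)\gg\sum_{n\leq\sqrt b,\ n\nmid b}nb^{-3/2}\cdot\frac dn\ord_p(a)\log p\gg\frac db\ord_p(d-b)\log p.\]

Here $b$ is the least residue of $d$ modulo $p$, so each prime arises from at most one $b$. Let $b$ range over $T<b\leq2T$, where $T$ is an integer with $d^{1/4}\leq T\leq d^{1/3}/2$. The estimates of Mertens and Chebyshev give
\[\sum_b\sum_{p\leq2T}\ord_p(d-b)\log p\leq\sum_{p\leq2T}\left(\frac{T\log p}{p-1}+\log d\right)=T\log T+O(T).\]
On the other hand, $\sum_b\log(d-b)=T\log d+O(T)$. So the primes arising from this range of $b$ contribute $\gg d\log d$, and there are $\gg\log d$ disjoint ranges.
\end{proof}

\section{Proof of the main results}

We start with the inequalities in Theorem~\ref{th:main}. Summing Lemma~\ref{lem:upper} over places gives the right-hand one, with $C_2(d)\leq\log(2d+30)+\log d$. For the left-hand one we sum $\delta_v(f)$. The infinite place contributes at most $\log3$. By the first bound in Lemma~\ref{lem:lower}, we have $\delta_p(f)\leq0$ for $p>d$, and $\delta_p(f)\leq2\log d$ for each of the $O(\sqrt d/\log d)$ primes with $p\leq\sqrt d$ or $p\mid d$. Using the second bound at the remaining primes, we obtain
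\[C_1(d)\leq\frac1{d^2}\sum_{p\leq d}d_p^2\log p+O(\sqrt d).\]
By the prime number theorem and dominated convergence,
\[\sum_{p\leq d}d_p^2\log p=\sum_{j\geq1}(2j-1)\sum_{p\leq d/j}p^2\log p\sim\frac{d^3}3\sum_{j\geq1}\frac{2j-1}{j^3}=\kappa d^3.\]
This proves Corollary~\ref{cor:all}. It also proves Theorem~\ref{th:main}, except for the lower bounds on $C_1(d)$ and $C_2(d)$, which are supplied in Section~\ref{sec:examples}.

We turn to Theorem~\ref{th:generic}. Take $\mm=\mathbf 1$ and $\Delta=\Delta_d$, and let $X$ be the scheme $L=E_1=\cdots=E_{d-1}=0$. It is finite and flat over the space of monic centred polynomials with marked critical points, so means may be computed on $X$. For $N\geq1$, the polynomial $f^N(c_i)$ in the variables $x_j$ and $c_i$ has leading form $V_i^{d^{N-1}}$. Consider a zero-cycle on $X$ defined either by the equations in part (a), or by
\begin{equation}\label{eq:W}
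f^N(c_i)=w_i\qquad(1\leq i\leq d-1),
\end{equation}
where the $w_i$ are roots of unity. Let $\mathcal R$ be the resultant of the leading forms of its equations. By multiplicativity, $\log|\mathcal R|_\infty$ is $r(\mathbf 1)$ times the degree of the cycle. Apply Poisson's formula to $1+\sum u_jx_j$, with indeterminates $u_j$. Gauss's lemma shows that the sum of $\log R_p(f)$ over the cycle is at most $-\log|\mathcal R|_p$. The same holds for every conjugate cycle. By Lemma~\ref{lem:basic} and the product formula,
\begin{equation}\label{eq:mean}
\operatorname{mean}(\hmc)\leq d\left(r(\mathbf 1)+\log3+\operatorname{mean}(\hcrit)\right).
\end{equation}
Part (a) now follows from Lemma~\ref{lem:resultant}.

To define $\eta_d$ we use equidistribution. Call a sequence \emph{generic} if it meets each proper closed subvariety finitely often. Favre and Gauthier \cite{fg} use a finite surjection $\AA^{d-1}\to\Pd$, defined over $\QQ$, and show that the functions $G_v=\max_c\lhat_{f,v}(c)$ define a continuous semipositive adelic metric on $\mathcal O_{\PP^{d-1}}(1)$. By Yuan's theorem \cite{yuan}, the Galois orbits of any generic sequence with $\hcrit\to0$ then equidistribute, on the $v$-adic analytification, with respect to a probability measure which does not depend on the sequence.

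For $p>d$ we have $0\leq\log\|f\|_p\leq d\lcrit{p}(f)$. At each of the other places, write
\[\log\|f\|_v=\max\{0,1-G_v\}\log\|f\|_v+\min\{1,G_v\}\log\|f\|_v.\]
The first term is continuous and has compact support in the analytification of $\AA^{d-1}$. The second is $O_d(\lcrit{v}(f))$, because $\delta_v$ is bounded above. Hence $\hmc$ tends to one and the same limit $\eta_d$ along every generic sequence with $\hcrit\to0$. There are only countably many subvarieties over $\Qbar$. So for each $\epsilon>0$ there are $\epsilon'>0$ and a dense open set $U$ such that $|\hmc(f)-\eta_d|\leq\epsilon$ whenever $f\in U(\Qbar)$ and $\hcrit(f)<\epsilon'$. When $\hcrit(f)\geq\epsilon'$, the inequality in part (b) follows from $\hmc\leq d\hcrit+dC_1(d)$, if $K$ is large enough.

It remains to estimate $\eta_d$. Let $W_N(\ww)$ be the cycle on $X$ defined by \eqref{eq:W}. Lemma~\ref{lem:basic} gives $\hhat_f(w)\leq\hmc(f)+\log4$ for a root of unity $w$. If the $w_i$ are roots of unity, the points of $W_N(\ww)$ therefore satisfy
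\[\hcrit(f)\leq d^{1-N}\left(d\hcrit(f)+dC_1(d)+\log4\right).\]
Fix $N$ so large that this forces $\hcrit(f)<\min\{\epsilon,\epsilon'\}$. Since $X\to\Pd$ is finite, $W_N(\ww)$ lies above $U$ for all $\ww$ outside some hypersurface $H$ defined over $\QQ$. For roots of unity $\ww\notin H$, the inequality \eqref{eq:mean} gives $\eta_d-\epsilon\leq d(r(\mathbf 1)+\log3+\epsilon)$. The upper bound for $\eta_d$ follows.

For the lower bound, let $u$ be an indeterminate, and consider the form
\[Q=\prod_{j=1}^d(x_j^d-uV_1)\]
of degree $d^2$. Let $\mathcal N\in\QQ[\ww,u]$ be its product over $W_N(\ww)$. Let $\mathcal N_0\in\QQ[\ww,u]$ be its product over the cycle on $X$ defined by $V_i^{d^{N-1}}=w_i$. Both cycles have degree $\Delta'=\Delta d^{(N-1)(d-1)}$. Rescaling the variables multiplies the lower terms of $f^N(c_i)$ by positive powers of a parameter $t$, so Poisson's formula shows that
\[\mathcal N_0(\ww,u)=\lim_{t\to0}t^{d^2\Delta'}\mathcal N(t^{-d^N}\ww,u).\]
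Thus $\mathcal N_0$ is a homogeneous part of $\mathcal N$ with respect to $\ww$, and $\|\mathcal N\|_p\geq\|\mathcal N_0\|_p$. If $\ww$ has general reduction, the second cycle is a sum of cycles $Z_{\mathbf 1}(\ww')$ in which $\ww'$ has general reduction. On these $|V_1|=1$, so the norm of $Q$ as a polynomial in $u$ is $\|f\|^d$. Hence
\[\log\|\mathcal N\|_p\geq d\Delta'\Lambda_p(\mathbf 1).\]

We now choose roots of unity $\ww\notin H$ such that, for every $p\leq d$, specializing $\mathcal N$ at any conjugate of $\ww$ preserves its $p$-adic norm. This requires finitely many non-zero polynomials, over $\QQ$ or some $\FF_p$, not to vanish. It is enough to take $w_i=\omega^{M^{i-1}}$, where $M$ exceeds their degrees and $\omega$ has sufficiently large prime order. On $W_N(\ww)$ and its conjugates we have $|V_1|_p\leq R_p(f)$, as otherwise $|f^N(c_1)|_p>1$. So there $\|Q\|\leq\|f\|^dR^d\leq\|f\|^{2d}$, and the mean of $\log\|f\|_p$ is at least $\frac12\Lambda_p(\mathbf 1)$. Summing over places gives
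\[\eta_d+\epsilon\geq\frac12\sum_{p\leq d}\Lambda_p(\mathbf 1),\]
and Lemma~\ref{lem:sum} completes the proof of Theorem~\ref{th:generic}.

\section{Computations and examples}\label{sec:examples}

We finish the proof of Theorem~\ref{th:main} with two families of examples.

The first concerns $C_2(d)$. Michelen and Yakir \cite[Theorem~1]{my} proved that if $F$ has degree $n$ and independent uniform coefficients $\pm1$, then $\frac1n\log|\disc F|-2\log n$ converges in probability to a constant. For large $d$ and $n=\lfloor d/2\rfloor$, we may therefore choose a monic such $F$ with $\log|\disc F|\geq2n\log n-O(n)$. Let $f(z)$ be $F(z^2)$ or $zF(z^2)$, according to the parity of $d$. Then $f$ is monic and centred, $\hmc(f)=0$, and $|\disc f|=4^n|\disc F|^2$. Lemma~\ref{lem:basic} gives $\lhat_{f,\infty}(z)\geq\log|z|-\log6$, and so
\[\lcrit{\infty}(f)\geq\frac1d\log\frac{|\disc f|}{d^d}-\log6\geq\log d-O(1).\]
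At a prime $p$ we have $\lhat_{f,p}(z)=\log^+|z|$. Since $f'$ has a coefficient $\pm1$ or $\pm2$,
\[\lcrit{p}(f)=\log\|f'/d\|_p\geq\log|2/d|_p.\]
Summing, we obtain $C_2(d)\geq\hcrit(f)\geq2\log d-O(1)$.

For $C_1(d)$ we need polynomials with $\delta_p(f)$ nearly maximal for $p\leq d$, and with no loss at the primes $p>d$. We use Zolotarev polynomials, in their classical description by torsion points on elliptic curves (compare \cite{pakovich}). Let $Y/\QQ$ be the modular curve of triples $(\mathcal E,P,T)$, where $\mathcal E$ is an elliptic curve, $P$ has order $2d$, and $T\notin\langle P\rangle$ has order $2$. It is smooth and geometrically irreducible. Let $z$ be the even function on $\mathcal E$ with simple poles at $\pm P$, no other poles, $z(O)=1$ and $z(T)=-1$. Let $\phi$ have divisor $d(-P)-d(P)$ and $\phi(O)=1$. Negation on $\mathcal E$ takes $\phi$ to $1/\phi$, so
\[\tfrac12(\phi+\phi^{-1})=g(z)\]
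for a polynomial $g$ of degree $d$, with $g(\{\pm1\})\subseteq\{\pm1\}$. As $\phi-\phi^{-1}$ is odd, we have $g^2-1=DS^2$, where $\deg S=d-2$ and $D$ is a quartic whose roots are the values of $z$ on $\mathcal E[2]$. Then $S$ divides $g'$. So $d-2$ critical points of $g$ are preperiodic, and we call the remaining one $c$.

Let $A$ be the leading coefficient of $g$, let $\beta$ be the mean of its roots, and let $s^{d-1}=A$. The polynomial
\[f(y)=s\left(g(\beta+y/s)-\beta\right)\]
is a monic centred conjugate of $g$. Each $\delta_v(f)$ is a continuous, Galois invariant function on $Y(\Qbar_v)$. We claim the following.
\begin{enumerate}
\item[(i)] If $p>d$, then $\delta_p(f)\geq0$ at every point.
\item[(ii)] At some point, $\delta_\infty(f)>-\log d$. For each $p\mid2d$, at some point $\delta_p(f)>-1$.
\item[(iii)] If $p<d$ and $p\nmid2d$, then at some point $\delta_p(f)\geq\frac{d_p(d_p-1)}{d(d-1)}\log p$.
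\end{enumerate}

For (i), we may assume that $R>1$. Scale the roots of $f$ so that the largest is a unit, and let $\bar F$ be the reduction of the resulting monic polynomial. The preperiodic critical values of $f$ have absolute value at most $R<R^d$. So at least $d-2$ roots of $\bar F'$, with multiplicity, are roots of $\bar F$. Since $p>d$, this means that $\bar F$ has at most two distinct roots. As $\bar F$ is centred and is not $z^d$, it has exactly two, and both are non-zero. Hence $\|f\|=R^d$. Only one critical point can escape, so $\lcrit{p}(f)\leq\log R$, and (i) follows.

For (ii) and (iii) we use the Tate curve $\CC_v^*/q^\ZZ$ (see \cite[Chapter~V]{silverman}). Write $d=a+b$ with $a,b\geq1$. For $\tau\in\Qbar_v$ with $0<|\tau|<1$, and a primitive $2d$th root of unity $\omega$, take
\[q=\tau^{2d},\qquad P=\omega\tau^a,\qquad T=\tau^d.\]
The function $\theta(u)=(1-u)\prod_{n\geq1}(1-q^nu)(1-q^n/u)$ satisfies $\theta(qu)=-\theta(u)/u$. Comparing divisors gives
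\[\phi(u)=u^{-b}\left(\frac{\theta(Pu)}{\theta(P/u)}\right)^d,\qquad
\frac{z-1}{z+1}=\frac{\chi(u)}{\chi(P)},\quad\text{where}\quad\chi(u)=\frac{\theta(u)^2}{u\,\theta(Tu)^2}.\]
Put $u=Pw$ with $w\neq0,1$ fixed, and let $\tau\to0$. Then $z\to(w+1)/(w-1)$ and $P^b\phi\to w^a/(w-1)^d$. By interpolation,
\begin{equation}\label{eq:cusp}
2^{d+1}P^bg(z)\longrightarrow g_0(z)=(z+1)^a(z-1)^b.
\end{equation}
If $v$ is an odd prime, the same computation with units $w$ of reduction different from $1$ shows, for every $\tau$, that the left side of \eqref{eq:cusp} is integral and has the same reduction as $g_0$.

For (ii), take $b=1$ and let $\tau\to0$. Then $A\to\infty$ and $\beta\to(2-d)/d$. The roots of $S$ approach $\pm1$, so $c\to(d-2)/d$. The roots and the filled Julia set of $f$ have size $O_d(|s|)$, while its critical value $s(g(c)-\beta)$ has size comparable to $|sA|$. Since $\|f\|\geq|f(0)|$, Lemma~\ref{lem:basic} gives
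\[\delta_v(f)\geq\frac1d\log\left|\frac{g_0((2-d)/d)}{g_0((d-2)/d)}\right|-o(1)=-\frac{d-2}d\log|d-1|_v-o(1).\]
This proves (ii).

For (iii), take $a=d_p$ and $|\tau|^b=|p|$. Then $|A|=p^a$ and $|P|\leq|T/P|=|p|$. Every value of $z$ is taken at some $u$ with $|T|\leq|u|\leq1$, and there $|\phi(u)|=|u|^a/|u-P|^d$. This exceeds $1$ unless $|u|=1$ or $|u|=|T|$. In the first case $|\chi(u)/\chi(P)|\leq|P|$, and in the second $|\chi(u)/\chi(P)|\geq|P/T|$. So every root of $g^2-1$ is congruent to $1$ or $-1$ modulo $p$, in the sense that it lies within $|p|$ of that point.

By the reduction of \eqref{eq:cusp}, each of $g-1$ and $g+1$ has $a$ roots congruent to $-1$ and $b$ roots congruent to $1$. Each of these two classes therefore contains an even number of roots of $D$. Since $D(\pm1)=0$, each contains exactly two. Thus $S$ has $a-1$ and $b-1$ roots in the two classes. The critical points of $g$ have sum $(d-1)\beta$, so modulo $p$
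\[\beta\equiv\frac{b-a}d\equiv1,\qquad c\equiv(d-1)\frac{b-a}d-(b-a)=\frac{a-b}d\equiv-1.\]
It follows that $|g(c)-1|\leq|A||p|^a=1$. The polynomial $(g-\beta)/A$ has the same reduction as $g_0$, so $R=|s|=p^{a/(d-1)}$ and $f$ has $a$ roots of absolute value $R$. Hence $\log\|f\|\geq a\log R$. The one critical value of $f$ which might escape has absolute value at most $R$, so $\lcrit{p}(f)\leq\frac1d\log R$. This proves (iii).

Finally we apply a theorem of Moret-Bailly \cite[Th\'eor\`eme~1.3]{mb}. It implies that if $Y/\QQ$ is smooth and geometrically irreducible, and non-empty Galois stable open sets $\Omega_v\subseteq Y(\Qbar_v)$ are given at finitely many places, then some point of $Y(\Qbar)$ has all of its conjugates in every $\Omega_v$. At $\infty$ and at the primes $p\leq d$, let $\Omega_v$ be defined by the inequalities in (ii) and (iii), the latter weakened by $1/d$ and made strict. Using (i) at all other places, we obtain $f\in\Pd(\Qbar)$ with
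\begin{align*}
\frac1d\hmc(f)-\hcrit(f)&\geq\sum_{p<d,\ p\nmid2d}\frac{d_p(d_p-1)}{d(d-1)}\log p-O(\log d)\\
&\geq\frac1{d^2}\sum_{p\leq d}d_p^2\log p-O(\log d).
\end{align*}
This is the required lower bound for $C_1(d)$, and Theorem~\ref{th:main} is proved.

\end{document}
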